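\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quantum integrability by integration by parts]{Quantum integrability for projectively equivalent metrics of arbitrary signatures by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Matveev's theorem \cite{M2020} that the second order differential operators associated with two projectively equivalent metrics commute.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ and $\bar g$ be metrics of arbitrary signatures on a manifold $M$ of dimension $n\ge 2$. They are called \emph{projectively equivalent} if they have the same geodesics up to parameterization. Such pairs have been studied since the nineteenth century, see \cite{LC}, and they are a source of integrable systems. Namely, put
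\begin{equation}\label{eq:K}
L^i_j:=\left|\frac{\det \bar g}{\det g}\right|^{\frac1{n+1}}\bar g^{i\ell}g_{\ell j},\qquad
S(t):=\operatorname{adj}(t\,\Id-L),\qquad K^{(t)}_{ij}:=g_{ir}S(t)^r_j ,
\end{equation}
where $\bar g^{ij}$ is the inverse of $\bar g_{ij}$ and $\operatorname{adj}$ is the adjugate matrix. The tensors $K^{(t)}$ depend polynomially on $t\in\mathbb R$. They are Killing tensors of $g$, and the corresponding integrals of the geodesic flow Poisson-commute \cite{MT1998,BM2003}.

Carter's quantization rule \cite{carter} turns them into the differential operators
\begin{equation}\label{eq:op}
\widehat K^{(t)}f:=\nabla_i\bigl(K^{(t)\,ij}\,\nabla_jf\bigr)=\dv\bigl(S(t)\grad f\bigr),\qquad f\in C^\infty(M).
\end{equation}
Throughout, the connection $\nabla$, gradients, divergences, curvature and the moving of indices are those of $g$.

\begin{thm}[Matveev \cite{M2020}]\label{thm:main}
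If $g$ and $\bar g$ are projectively equivalent, then for all $t,s\in\mathbb R$
$$
\widehat K^{(t)}\widehat K^{(s)}-\widehat K^{(s)}\widehat K^{(t)}=0 .
$$
\end{thm}

The coefficient of $s^{n-1}$ in $\widehat K^{(s)}$ is the Beltrami-Laplace operator $\Delta_g$, which therefore commutes with the whole family.

The Riemannian case is due to V.~Matveev and P.~Topalov \cite{MT}, who computed in Levi-Civita coordinates. In other signatures $L$ may have Jordan blocks, and we know of two proofs that cover this case. The original one \cite{M2020} shows, by Poisson commutativity and Carter's criterion, that the commutator is given by a Killing tensor and a Killing vector field. It then deforms the metrics by means of the normal forms of \cite{BM}, and uses that a Killing tensor is determined by a finite jet. The second proof, by J.~Schumm \cite[Theorem 4]{Schumm}, is a tensor calculation carried out in parallel with the c-projective case. It starts from the general expression for the commutator in terms of the Poisson bracket, see \cite{Duval}, and from Poisson commutativity. The remaining terms are treated with the help of identities for the full curvature tensor.

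The proof below never expands the commutator. The operators are formally self-adjoint, so it is enough to see that
$$
\int \widehat K^{(t)}f\cdot \widehat K^{(s)}h
$$
does not change when $t$ and $s$ are interchanged. We integrate by parts in such a way that the integrand itself has this property, for reasons of linear algebra. Normal forms, Carter's criterion and the commutator formula of \cite{Duval} are not needed. Neither are the Killing property and Poisson commutativity, which come out as corollaries.

The tools are collected, with proofs, in \S\ref{sec:facts}. Those of \S\S\ref{sec:L}--\ref{sec:comm} are known, and the formula of \S\ref{sec:int} is a modification of a classical formula of K.~Yano. What is new is the choice of this modification and its use in \S\ref{sec:proof}.

We work with smooth objects; as in \cite{Schumm}, metrics of class $C^3$ would suffice.

\section{Facts about the tensor $L$ and an integral formula used in the proof}\label{sec:facts}

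We write $\ip{u}{v}$ for $g(u,v)$ and $B^*$ for the $g$-adjoint of an endomorphism $B$. The endomorphisms $Z\mapsto\nabla_Zu$ and $Z\mapsto\ip{v}{Z}u$ are denoted by $\nabla u$ and $u\otimes v$. Thus
$$
(u\otimes v)^*=v\otimes u,\qquad \tr(u\otimes v)=\ip uv,\qquad B_1(u\otimes v)B_2=B_1u\otimes B_2^*v ,
$$
and $\nabla u$ is self-adjoint if $u$ is a gradient. Integrals are taken with respect to the volume density of $g$.

\subsection{Derivatives of $L$ and of its resolvent}\label{sec:L}

The only fact about projective equivalence that we quote is the classical one \cite[\S 40]{Eisenhart}: the Christoffel symbols of projectively equivalent metrics satisfy
$$
\bar\Gamma^i_{jk}-\Gamma^i_{jk}=\delta^i_j\phi_k+\delta^i_k\phi_j
$$
for some 1-form $\phi_i$. Contraction in $i,j$ shows that $\phi_k=\partial_k\phi$, where $e^{2\phi}=|\det\bar g/\det g|^{1/(n+1)}$. Hence $L^{ij}=e^{2\phi}\bar g^{ij}$; in particular $L$ is self-adjoint. Multiplying
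$$
0=\bar\nabla_k\bar g^{ij}=\nabla_k\bar g^{ij}+2\phi_k\bar g^{ij}+\delta^i_k\phi_m\bar g^{mj}+\delta^j_k\phi_m\bar g^{im}
$$
by $e^{2\phi}$, we get Sinjukov's equation \cite{Sinjukov} for the vector field $\Lambda^i:=-L^{im}\phi_m$:
\begin{equation}\label{eq:basic}
\nabla_kL^{ij}=\Lambda^i\delta^j_k+\Lambda^j\delta^i_k,\qquad\text{that is,}\qquad \nabla_ZL=\Lambda\otimes Z+Z\otimes\Lambda .
\end{equation}
Its trace gives $\Lambda=\frac12\grad\tr L$.

On an open set where $t$ is not an eigenvalue of $L$, put
$$
\chi_t:=\det(t\,\Id-L),\qquad A_t:=(t\,\Id-L)^{-1},\qquad a_t:=A_t\Lambda ,
$$
so that $S(t)=\chi_tA_t$. Substituting \eqref{eq:basic} in $\nabla_Z\chi_t=-\chi_t\tr(A_t\nabla_ZL)$ and in $\nabla_ZA_t=A_t(\nabla_ZL)A_t$, we obtain, for every vector field $u$,
\begin{align}
\grad\chi_t&=-2\chi_t\,a_t,\label{eq:chi}\\
\nabla(A_tu)&=A_t\bigl(\nabla u+\ip{a_t}{u}\Id\bigr)+a_t\otimes A_tu.\label{eq:Au}
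\end{align}
By \eqref{eq:chi}, $a_t$ is the gradient of $-\frac12\log|\chi_t|$.

\subsection{Two endomorphisms commuting with $L$}\label{sec:comm}

\begin{thm}[Known, see e.g. {\cite[Lemma 1]{KM} and \cite[\S 3.1]{Schumm}}]\label{thm:comm}
The Ricci endomorphism $\Ric$ and the endomorphism $\nabla a_t-a_t\otimes a_t$ commute with $L$.
\end{thm}

\begin{proof}
We use twice that two self-adjoint endomorphisms commute if their product is self-adjoint. The Ricci identity gives $(\nabla_k\nabla_j-\nabla_j\nabla_k)L^{ki}=R_{mj}L^{mi}+R^i{}_{mkj}L^{km}$. By \eqref{eq:basic} the left-hand side equals $(\dv\Lambda)\delta^i_j-n\nabla_j\Lambda^i$, so
$$
L_i^mR_{mj}=(\dv\Lambda)\,g_{ij}-n\nabla_j\Lambda_i-R_{imkj}L^{km}.
$$
The right-hand side is symmetric in $i,j$, since $\Lambda$ is a gradient and $R_{imkj}=R_{jkmi}$. Hence $L$ commutes with $\Ric$.

Next, \eqref{eq:Au} with $u=\Lambda$ reads
$$
\nabla a_t-a_t\otimes a_t=A_t\bigl(\nabla\Lambda+\ip{a_t}{\Lambda}\Id\bigr).
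$$
The left-hand side is self-adjoint because $a_t$ is a gradient. So the two factors on the right commute. Their product then commutes with $A_t$, and therefore with $L$.
\end{proof}

\subsection{An integral formula}\label{sec:int}

For $a=b=0$ the next statement is Yano's formula \cite{Yano}. The idea of writing such formulas with a modified connection has been used before, for other purposes, e.g. by J.~Li and C.~Xia \cite{LiXia}.

\begin{thm}\label{thm:int}
Let $a,b,X,Y$ be vector fields on a manifold with a metric of any signature. Assume that $a,b$ are gradients and that $Y$ has compact support. Put
\begin{gather*}
D:=\nabla X+X\otimes a+\ip bX\Id,\qquad E:=\nabla Y+Y\otimes b+\ip aY\Id,\\
C:=\Ric+(\nabla a-a\otimes a)+(\nabla b-b\otimes b).
\end{gather*}
Then
\begin{equation}\label{eq:int}
\int\dv X\,\dv Y=\int\Bigl(\tr(DE)+\ip{CX}{Y}-(n+1)\ip bX\ip aY\Bigr).
\end{equation}
\end{thm}

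\begin{proof}
Multiplying out, we have
\begin{align*}
\tr(DE)=\tr(\nabla X\,\nabla Y)&+\ip a{\nabla_XY}+\ip aY\dv X+\ip aX\ip aY\\
&+\ip b{\nabla_YX}+\ip bX\dv Y+\ip bX\ip bY+(n+1)\ip bX\ip aY .
\end{align*}
The Leibniz rule and the identity $(\nabla_i\nabla_j-\nabla_j\nabla_i)Y^i=R_{jm}Y^m$ give
\begin{align*}
\dv\bigl(\nabla_XY-(\dv Y)X\bigr)&=\tr(\nabla X\,\nabla Y)+\ip{\Ric\, X}{Y}-\dv X\,\dv Y,\\
\dv\bigl(\ip aYX\bigr)&=\ip a{\nabla_XY}+\ip aY\dv X+\ip{\nabla_Xa}{Y},\\
\dv\bigl(\ip bXY\bigr)&=\ip b{\nabla_YX}+\ip bX\dv Y+\ip{\nabla_Xb}{Y};
\end{align*}
in the last line we used that $\nabla b$ is self-adjoint. The sum of these three lines is the right integrand of \eqref{eq:int} minus the left one. It is the divergence of a compactly supported field, so its integral is zero.
\end{proof}

\begin{rem}
If $a^i=b^i=\phi^i$, then $D=\bar\nabla X$ and $E=\bar\nabla Y$. In general, $D$ and $E$ mix two projective changes of $\nabla$, taking one term from each.
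\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $f\in C^\infty(M)$ and an open set $U\subset M$ with compact closure. At each point, $[\widehat K^{(t)},\widehat K^{(s)}]f$ is a polynomial in $(t,s)$. It is therefore enough to show that it vanishes on $U$ for all large $t$ and $s$, and we may assume that $t,s$ are not eigenvalues of $L$ anywhere in $U$.

Take a function $h$ with compact support in $U$, and let $u=\grad f$, $v=\grad h$. We apply Theorem \ref{thm:int} on $U$ to
$$
X=\chi_tA_tu,\qquad Y=\chi_sA_sv,\qquad a=a_t,\qquad b=a_s .
$$
The left-hand side of \eqref{eq:int} is then $\int\widehat K^{(t)}f\cdot\widehat K^{(s)}h$. Call an expression \emph{symmetric} if it does not change when $t$ and $s$ are interchanged, with $f$ and $h$ kept in place. We claim that each of the three terms on the right of \eqref{eq:int} is symmetric.

The endomorphism $P:=A_tA_s$ is self-adjoint and symmetric. The endomorphism $C$ is symmetric, and it commutes with $L$ by Theorem \ref{thm:comm}. This settles the last two terms:
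$$
\ip{CX}{Y}=\chi_t\chi_s\ip{CPu}{v},\qquad \ip bX\ip aY=\chi_t\chi_s\ip{P\Lambda}{u}\ip{P\Lambda}{v}.
$$

It remains to consider $\tr(DE)$. By \eqref{eq:chi} and \eqref{eq:Au},
\begin{align*}
D&=\chi_t\Bigl(A_t\bigl(\nabla u+\ip{a_t}{u}\Id\bigr)+a_t\otimes A_tu-A_tu\otimes a_t+\ip{P\Lambda}{u}\Id\Bigr)\\
&=\chi_tA_t\,(F_u+\Omega_uA_t),
\end{align*}
where
$$
F_u:=\nabla u+\ip{a_t}{u}\Id+\ip{P\Lambda}{u}(t\,\Id-L),\qquad \Omega_u:=\Lambda\otimes u-u\otimes\Lambda .
$$
Here $\Omega_u$ is skew-adjoint and does not depend on $t,s$. The endomorphism $F_u$ is self-adjoint because $u$ is a gradient. It is also symmetric: since $a_t=(s\,\Id-L)P\Lambda$,
$$
F_u=\nabla u-\ip{LP\Lambda}{u}\Id+\ip{P\Lambda}{u}\bigl((t+s)\Id-L\bigr).
$$
The same computation gives $E=\chi_sA_s(F_v+\Omega_vA_s)$. Hence
$$
\frac{\tr(DE)}{\chi_t\chi_s}=\tr(A_tF_uA_sF_v)+\tr(A_t\Omega_uPF_v)+\tr(A_s\Omega_vPF_u)+\tr(P\Omega_uP\Omega_v).
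$$
The fourth summand is visibly symmetric. So is the first, as one sees by passing to the adjoint:
$$
\tr(A_tF_uA_sF_v)=\tr(F_vA_sF_uA_t)=\tr(A_sF_uA_tF_v).
$$
Since $A_s-A_t=(t-s)P$, the interchange of $t$ and $s$ changes the second summand by $(t-s)\tr(P\Omega_uP\,F_v)$. This is zero, because $P\Omega_uP$ is skew-adjoint and $F_v$ is self-adjoint. Likewise, the third summand changes by $(s-t)\tr(P\Omega_vP\,F_u)=0$. The claim follows, and with it
$$
\int\widehat K^{(t)}f\cdot\widehat K^{(s)}h=\int\widehat K^{(s)}f\cdot\widehat K^{(t)}h .
$$
The operators \eqref{eq:op} are formally self-adjoint, so this means $\int h\,[\widehat K^{(t)},\widehat K^{(s)}]f=0$. As $h$ is arbitrary, $[\widehat K^{(t)},\widehat K^{(s)}]f=0$ on $U$. \qed

\begin{rem}
The proof applies to every self-adjoint solution $L$ of \eqref{eq:basic}, invertible or not. It also recovers the classical statements. Up to a constant factor, the third order symbol of the commutator is the Poisson bracket of the functions $K^{(t)\,ij}p_ip_j$ and $K^{(s)\,ij}p_ip_j$, so this bracket vanishes. The vanishing of its coefficient of $s^{n-1}$ says that $K^{(t)}$ is a Killing tensor.
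\end{rem}

\section{An open problem}

The two questions at the end of \cite{M2020}, on potentials and on c-projectively equivalent metrics, are treated in \cite{Schumm}. Here is another one, to which we do not know the answer. J.~Kress and V.~Matveev \cite{Kress} showed that every St\"ackel system admits a volume form for which the operators $f\mapsto\dv(K\,df)$ corresponding to its quadratic integrals commute. Their proof uses diagonal coordinates, whereas St\"ackel systems have analogues with Jordan blocks \cite{BKM}.

\vspace{1ex}
{\it Does such a volume form exist for the non-diagonal systems of \cite{BKM}, and can commutativity be read off from a formula like \eqref{eq:int}?}

\end{document}
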